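# Whittaker categories of parabolic nilradicals and finite $W$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak n$ be the nilradical of any parabolic subalgebra of a complex reductive Lie algebra, and let $\eta$ be any character of $\mathfrak n$. We extend Skryabin's equivalence to the category of all Whittaker modules of type $\eta$. We then consider the category $\mathcal H_\eta$ of those modules whose space of Whittaker vectors is finite dimensional. We show that it is equivalent to a Serre subcategory of the category $\mathcal O$ of a finite $W$-algebra, cut out by one condition on associated varieties. For $\mathfrak{gl}_N$ we classify the simple objects of $\mathcal H_\eta$, for all $\mathfrak n$, all $\eta$ and all central characters, by explicit fillings of a diagram. When the diagram is a skew shape and the entries are integers, these fillings are the semistandard tableaux.

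**Keywords:** Whittaker module, finite $W$-algebra, parabolic subalgebra, associated variety, tableau

**Math. Subj. Class. 2020:** 17B10, 17B20, 17B35, 05E10

## 1. Introduction

Let $\mathfrak g$ be a complex reductive Lie algebra, $\mathfrak n$ the nilradical of a parabolic subalgebra, and $\eta:\mathfrak n\to\mathbb C$ a character. Denote by $\widetilde{\mathcal H}_\eta$ the category of $\mathfrak g$-modules on which $x-\eta(x)$ is locally nilpotent for all $x\in\mathfrak n$. Let $\mathcal H_\eta$ be the full subcategory of modules $M$ for which
$$\mathrm{wh}_\eta(M)=\{v\in M\mid xv=\eta(x)v\text{ for all }x\in\mathfrak n\}$$
is finite dimensional. The pair $(\mathfrak g,\mathfrak n)$ is a Whittaker pair in the sense of Batra and Mazorchuk [BM], and the category of all locally $\mathfrak n$-finite modules is the direct sum of the categories $\widetilde{\mathcal H}_\eta$.

Several cases are well understood. For $\eta=0$ one is led to the parabolic category $\mathcal O$. For a Borel subalgebra, Kostant [K] treated the non-singular characters, and the singular ones were treated by McDowell, Miličić–Soergel and Backelin [Mc, MS, Ba]. When $\eta$ comes from a good grading, a setting that goes back to Lynch [Ly], Skryabin's theorem [Pr] identifies $\mathcal H_\eta$ with the category of finite dimensional modules over a finite $W$-algebra. In type $A$ the simple modules of this kind were classified by Brundan and Kleshchev [BK]. Losev [Lo2] identified the whole category $\mathcal O$ of a finite $W$-algebra with a category of Whittaker modules, for a subalgebra built from the nilpotent element.

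Liu and Li [LL] studied $\mathcal H_\eta$ for $\mathfrak{sl}_{n+1}$ and an $n$-dimensional abelian nilradical, where every nonzero character comes from a good grading. They found the simple objects and matched the blocks with blocks of cuspidal modules. They also pointed out that for most Lie algebras no description of the Whittaker category is known. One difficulty is that, for a general pair $(\mathfrak n,\eta)$, the functor $\mathrm{wh}_\eta$ is not exact and its values are not modules over the $W$-algebra.

In this paper we describe both categories for every parabolic subalgebra and every character. The character determines a nilpotent element $e$ in the opposite nilradical $\mathfrak u$. Let $W$ be the finite $W$-algebra of $e$. We prove the following.

1. $\widetilde{\mathcal H}_\eta$ is equivalent to the category of $W$-modules on which the generators indexed by $\mathfrak g^e\cap\mathfrak n$ act locally nilpotently (Theorem 4).
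2. $\mathcal H_\eta$ is equivalent to the category of modules in the category $\mathcal O$ of $W$ whose restricted dual has associated variety inside $\mathfrak u$ (Theorem 6). In particular its objects have finite length, and it has finitely many simple objects with each central character.
3. For $\mathfrak{gl}_N$, the simple objects of $\mathcal H_\eta$ are classified by an explicit matching rule on fillings of a diagram attached to $(\mathfrak n,\eta)$ (Theorem 12).

The third result contains the dominance condition for parabolic category $\mathcal O$, McDowell's classification and the Brundan–Kleshchev criterion as special cases. Outside type $A$ our classification of simple objects is given by the geometric condition in (2), and we do not turn it into a combinatorial rule.

The paper is organized as follows. Section 2 recalls the results on $W$-algebras that we use. Section 3 proves the equivalence, by the completion method of Losev [Lo1, Lo2] applied to the grading of the parabolic subalgebra. The comparison of such a grading with a Dynkin grading is familiar from degenerate Whittaker models [MW, GGS]. In Section 4 we attach to each module in $\mathcal O$ a Lie subalgebra of $\mathfrak g^e$, using Gabber's theorem in the spirit of Fernando [F], and we characterize $\mathcal H_\eta$. In Section 5 we compute enough of this subalgebra for $\mathfrak{gl}_N$ to classify the simple objects. There we rely on the two-row theory of [BK] and the row swapping of Brown and Goodwin [BG2].

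All vector spaces are over $\mathbb C$. We write $Z(\mathfrak g)$ for the center of $U(\mathfrak g)$, and $\mathfrak g^x$ for the centralizer of $x$. A subspace $\mathfrak a$ of an algebra acts *locally nilpotently* on a module $V$ if each vector is killed by all sufficiently long products of elements of $\mathfrak a$. We write $V^{\mathfrak a}$ for the space of vectors killed by $\mathfrak a$. Weight spaces and eigenspaces of modules are always generalized ones.

## 2. Preliminaries

In this section we fix the gradings and recall two theorems on finite $W$-algebras.

### 2.1. The gradings attached to $(\mathfrak n,\eta)$

Fix a nondegenerate invariant symmetric form $(\,,)$ on $\mathfrak g$. Choose a semisimple element $s$ whose eigenspace decomposition $\mathfrak g=\bigoplus_{i\in2\mathbb Z}\mathfrak g(i)$ has the property that $\mathfrak n=\bigoplus_{i<0}\mathfrak g(i)$ and $\mathfrak n$ is generated by $\mathfrak g(-2)$. Put
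$$\mathfrak q=\bigoplus_{i\ge0}\mathfrak g(i),\qquad \mathfrak u=\bigoplus_{i>0}\mathfrak g(i).$$
Since $\eta$ kills $[\mathfrak n,\mathfrak n]$, there is a unique $e\in\mathfrak g(2)$ with $\eta=(e,\cdot)|_{\mathfrak n}$. Complete it to an $\mathfrak{sl}_2$-triple with $h\in\mathfrak g(0)$ and $f\in\mathfrak g(-2)$.

The element $\theta=h-s$ centralizes the triple, and $\operatorname{ad}\theta$ is semisimple with integer eigenvalues. Let $\mathfrak t\ni\theta$ be a maximal toral subalgebra of the centralizer of the triple, and let $T$ be the corresponding torus in the adjoint group.

If $[h,x]=ix$ and $[\theta,x]=jx$, we say that $x$ has *Kazhdan degree* $i+2$ and *$s$-degree* $i+2-j$. The $s$-degree is even. It is at most $0$ on $\mathfrak n$ and at least $2$ on $\mathfrak q$.

Call $\nu\in\mathfrak t$ *integral* if $\operatorname{ad}\nu$ has integer eigenvalues. Call it *adapted* if moreover its eigenvalues on $\mathfrak g^e\cap\mathfrak n$ are positive. Since $\operatorname{ad}h$ is nonnegative on $\mathfrak g^e$, the element $\theta$ is adapted.

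### 2.2. The finite $W$-algebra

We refer to [Pr, GG, BGK] for the following facts. The algebra $W=U(\mathfrak g,e)$ has a Kazhdan filtration $K_dW$, and $\operatorname{gr}W=\mathbb C[\mathcal S]$, where $\mathcal S=e+\mathfrak g^f$. Its center is identified with $Z(\mathfrak g)$. The torus $T$ acts on $W$, and the differential of this action is induced by an embedding $\mathfrak t\subset W$.

For $x\in\mathfrak g^e$, let $\bar x$ be the restriction of $(x,\cdot)$ to $\mathcal S$. These functions give coordinates on $\mathcal S$, and they identify $\mathfrak g^e$ with $\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal of the point $e$. The Poisson bracket satisfies
$$\{\bar x,\bar y\}\equiv\overline{[x,y]}\pmod{\mathfrak m^2}.\tag{2.1}$$
The subvariety $\mathcal S\cap\mathfrak u$ is defined by the equations $\bar x=0$ for $x\in\mathfrak g^e\cap\mathfrak q$.

Fix a basis of $\mathfrak g^e$ consisting of eigenvectors for $h$ and $\mathfrak t$. For each basis vector $x$, lift $\bar x$ to an element $\Theta(x)\in W$ of the same Kazhdan degree and the same weight. The ordered monomials in these generators form a basis of $W$. We put
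$$\mathfrak a=\operatorname{span}\{\Theta(x)\mid x\in\mathfrak g^e\cap\mathfrak n\}.$$

### 2.3. Losev's decomposition theorem

Let $U_\hbar=T(\mathfrak g)[\hbar]/(xy-yx-\hbar^2[x,y])$, and let $W_\hbar$ be the Rees algebra of $W$. Let $D_\hbar$ be the Weyl algebra of the symplectic space $[\mathfrak g,f]$, with relations $xy-yx=\hbar^2(e,[x,y])$. These algebras are graded by Kazhdan degree, with $\deg\hbar=1$.

As generators of $U_\hbar$ we take the elements $x-(e,x)$, for $x$ in a homogeneous basis of $\mathfrak g$. As generators of $D_\hbar\otimes_{\mathbb C[\hbar]}W_\hbar$ we take a homogeneous basis of $[\mathfrak g,f]$ and the homogenized elements $\Theta(x)$. Each of these two algebras is completed at the ideal generated by $\hbar$ and its generators.

**Theorem 1** ([Lo1, §3], [Lo2, §2]). *The completions of $U_\hbar$ and $D_\hbar\otimes_{\mathbb C[\hbar]}W_\hbar$ are isomorphic as topological $\mathbb C[[\hbar]]$-algebras. The isomorphism is equivariant for $T$ and for the Kazhdan action of $\mathbb C^\times$, and it induces the usual identification of $Z(\mathfrak g)$ with the center of $W$.*

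### 2.4. Highest weight theory

Let $\nu\in\mathfrak t$ be integral. Denote by $\mathcal O_\nu$ the category of $W$-modules of finite length on which $\mathfrak t$ acts locally finitely, whose $\nu$-eigenspaces are finite dimensional, and whose $\nu$-eigenvalues have real parts bounded above.

Write $W=\bigoplus_jW_j$ for the grading by $\operatorname{ad}\nu$, and put $C_\nu=W_0/(W_0\cap WW_{>0})$. If a simple $W$-module has a top $\nu$-eigenspace, this space is a simple $C_\nu$-module, and it determines the $W$-module.

**Theorem 2** ([BGK, §4], [Lo2, §4], [BG1, §3]). *There is an isomorphism $C_\nu\cong U(\mathfrak g^\nu,e)$ with the following properties.*

(a) *The map $Z(\mathfrak g)\to C_\nu$ becomes the Harish-Chandra embedding $Z(\mathfrak g)\subset Z(\mathfrak g^\nu)$.*

(b) *Each $x\in\mathfrak t$ is sent to $x$ plus a constant.*

*The simple objects of $\mathcal O_\nu$ are the modules $L_\nu(F)$ with top eigenspace $F$, where $F$ runs over the finite dimensional simple $U(\mathfrak g^\nu,e)$-modules.*

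In (a) the embedding is normalized to be the inclusion between the invariants of the two Weyl groups. Other normalizations differ from this one by twisting with a character of $\mathfrak g^\nu$.

## 3. An extension of Skryabin's equivalence

In this section we describe $\widetilde{\mathcal H}_\eta$. The main step is to express local nilpotence in terms that are preserved by the isomorphism of Theorem 1.

Let $R$ be either $U_\hbar$ or $D_\hbar\otimes_{\mathbb C[\hbar]}W_\hbar$. We now grade $R$ by $s$-degree, with $\deg\hbar=1$. Let $\mathfrak y$ be the span of the generators of degree at most $0$.

Write $\widehat R$ for the completion, $\widehat{\mathfrak m}$ for its maximal ideal, and $\widehat R_d$ for its component of degree $d$. A module $M$ over $\bigoplus_d\widehat R_d$, not assumed to be graded, is called *smooth* if $\hbar$ acts as $1$ and, for every $v\in M$ and every $d$,
$$(\widehat R_d\cap\widehat{\mathfrak m}^k)\,v=0\qquad\text{for }k\gg0.$$

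**Lemma 3.** *Restriction identifies the smooth modules with the $R/(\hbar-1)$-modules on which $\mathfrak y$ acts locally nilpotently. For such a module $M$, the space $M^{\mathfrak y}$ consists of the vectors killed by $\widehat R_0\cap\widehat{\mathfrak m}$.*

*Proof.* Order the generators so that those of positive degree come first. Every element of $\widehat R$ is uniquely a series in the ordered monomials $\hbar^jy_+^\alpha y_-^\beta$, where $y_+$ denotes the generators of positive degree and $y_-$ the others. Commutators of generators lie in $\hbar^2R$. Hence $\widehat{\mathfrak m}^k$ consists of the series in the monomials with $j+|\alpha|+|\beta|\ge k$.

For fixed $d$ and $b$, only finitely many monomials of degree $d$ have $|\beta|<b$. So for $k$ large, all monomials occurring in $\widehat R_d\cap\widehat{\mathfrak m}^k$ have $|\beta|\ge b$.

Suppose that $\mathfrak y$ acts locally nilpotently on an $R/(\hbar-1)$-module $M$. Then only finitely many monomials of degree $d$ act nontrivially on a given vector. Thus $\widehat R_d$ acts on $M$ term by term, and the smoothness condition holds. To check that $(rr')v=r(r'v)$ for $r\in\widehat R_d$ and $r'\in\widehat R_{d'}$, replace $r$ and $r'$ by elements of $R_d$ and $R_{d'}$ congruent to them modulo a high power of $\widehat{\mathfrak m}$. This is the only smooth extension of the action, because $R_d$ is dense in $\widehat R_d$. For the same reason, every $R$-linear map between smooth modules is linear over $\bigoplus_d\widehat R_d$.

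Conversely, a product of $k$ generators from $\mathfrak y$ has degree $-l$ for some $l\ge0$. After multiplication by $\hbar^l$ it lies in $\widehat R_0\cap\widehat{\mathfrak m}^k$. Hence $\mathfrak y$ acts locally nilpotently on smooth modules. The case $k=1$ shows that a vector killed by $\widehat R_0\cap\widehat{\mathfrak m}$ lies in $M^{\mathfrak y}$. The reverse inclusion holds because every monomial of degree $0$ other than $1$ has $\beta\ne0$. ∎

Let $\mathcal W_\eta$ be the category of $W$-modules on which $\mathfrak a$ acts locally nilpotently.

**Theorem 4.** *There is an equivalence $\mathcal K:\widetilde{\mathcal H}_\eta\to\mathcal W_\eta$ which preserves central characters and satisfies*
$$\mathrm{wh}_\eta(M)\cong\mathcal K(M)^{\mathfrak a}.$$

*Proof.* For $R=U_\hbar$ we have $\mathfrak y=\{x-\eta(x)\mid x\in\mathfrak n\}$. By the PBW theorem and Lie's theorem, this space acts locally nilpotently if and only if each of its elements does. So by Lemma 3, $\widetilde{\mathcal H}_\eta$ is the category of smooth modules.

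The $s$-degree is the Kazhdan degree minus the $\theta$-weight, so the isomorphism of Theorem 1 preserves it. The isomorphism also preserves the maximal ideals. Hence it preserves smoothness and the space $\widehat R_0\cap\widehat{\mathfrak m}$.

Put $D=D_\hbar/(\hbar-1)$ and $\mathfrak l=[\mathfrak g,f]\cap\mathfrak n$. Applying Lemma 3 to the second algebra, we identify $\widetilde{\mathcal H}_\eta$ with the category of $D\otimes W$-modules on which $\mathfrak l$ and $\mathfrak a$ act locally nilpotently. Under this identification $\mathrm{wh}_\eta(M)$ is the space killed by both $\mathfrak l$ and $\mathfrak a$.

The symplectic form on $[\mathfrak g,f]$ pairs $s$-degree $d$ with $s$-degree $2-d$, and all these degrees are even. Therefore $\mathfrak l$ is Lagrangian. A $D$-module $M$ with a locally nilpotent action of $\mathfrak l$ is canonically isomorphic to $(D/D\mathfrak l)\otimes M^{\mathfrak l}$. So $\mathcal K(M)=M^{\mathfrak l}$ is the required equivalence, with quasi-inverse $V\mapsto(D/D\mathfrak l)\otimes V$. The assertion on central characters follows from Theorem 1. ∎

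The grading is good for $e$ exactly when $\mathfrak a=0$, and in that case Theorem 4 recovers Skryabin's equivalence.

## 4. A characterization of $\mathcal H_\eta$

In this section we determine the modules $V\in\mathcal W_\eta$ for which $V^{\mathfrak a}$ is finite dimensional.

### 4.1. The Lie algebra of a module

Let $\nu$ be integral and $V\in\mathcal O_\nu$. The restricted dual $V^\vee$ is the direct sum of the duals of the $\mathfrak t$-weight spaces of $V$. It is a right $W$-module of finite length with the same weights as $V$. An element of $W$ of weight $\beta$ changes weights in $V^\vee$ by $-\beta$.

Choose a finite sum of weight spaces $Y_0$ which generates $V^\vee$, and filter $V^\vee$ by the subspaces $Y_0K_dW$. Let $X(V)\subset\mathcal S$ be the support of $\operatorname{gr}V^\vee$, and let $I(V)$ be its radical ideal. Define
$$\mathfrak k(V)=\text{the image of }I(V)\cap\mathfrak m\text{ in }\mathfrak m/\mathfrak m^2=\mathfrak g^e.$$
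These objects depend neither on $Y_0$ nor on $\nu$. The ideal $I(V)$ is homogeneous for the Kazhdan degree and for $\mathfrak t$.

By Gabber's theorem [Ga], $I(V)$ is closed under the Poisson bracket. (The bracket has degree $-2$. This causes no difficulty, since after regrading by $s$-degree only even degrees occur.)

**Lemma 5.** *The space $\mathfrak k(V)$ is a $\mathfrak t$-stable Lie subalgebra of $\mathfrak g^e$. Moreover, $X(V)\subset\mathfrak u$ if and only if $\mathfrak k(V)\supset\mathfrak g^e\cap\mathfrak q$.*

*Proof.* The first claim follows from Gabber's theorem and (2.1).

Let $J$ be the ideal generated by the coordinates of positive $s$-degree. It is the ideal of $\mathcal S\cap\mathfrak u$. If $J\subset I(V)$, then clearly $\mathfrak k(V)\supset\mathfrak g^e\cap\mathfrak q$.

Conversely, suppose that $\mathfrak k(V)\supset\mathfrak g^e\cap\mathfrak q$. Then each generator of $J$ is congruent modulo $I(V)$ to an element of $\mathfrak m^2$ of the same positive $s$-degree. Every monomial of such an element contains a generator of $J$, so the element lies in $\mathfrak mJ$. Thus $J\subset I(V)+\mathfrak mJ$. The Kazhdan grading is positive, so $J\subset I(V)$ by the graded Nakayama lemma. ∎

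### 4.2. The main equivalence

**Theorem 6.** *Let $\nu$ be adapted, for instance $\nu=\theta$. The following conditions on a $W$-module $V$ are equivalent.*

(a) *$V\in\mathcal W_\eta$ and $\dim V^{\mathfrak a}<\infty$.*

(b) *$V\in\mathcal O_\nu$ and $X(V)\subset\mathfrak u$.*

(c) *$V\in\mathcal O_\nu$ and $\mathfrak k(V)\supset\mathfrak g^e\cap\mathfrak q$.*

*Hence $\mathcal K$ is an equivalence from $\mathcal H_\eta$ onto the Serre subcategory of $\mathcal O_\nu$ defined by* (b).

*Proof.* Conditions (b) and (c) are equivalent by Lemma 5. Put $Y=V^\vee$ whenever this is defined, and let $\langle\mathfrak a\rangle$ be the unital subalgebra generated by $\mathfrak a$.

Assume (b). Since $\mathfrak a$ raises $\nu$-eigenvalues, it acts locally nilpotently on $V$. The coordinates from $\mathfrak g^e\cap\mathfrak q$ act nilpotently on $\operatorname{gr}Y$. So $\operatorname{gr}Y$ is finitely generated over the polynomial algebra in the coordinates from $\mathfrak g^e\cap\mathfrak n$. The filtration is bounded below, so $Y$ is finitely generated over $\langle\mathfrak a\rangle$. Hence $Y/Y\mathfrak a$ is finite dimensional, and so is its dual $V^{\mathfrak a}$. This proves (a).

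Now assume (a). We prove (b) in three steps.

**Step 1: weight spaces.** Let $V_k$ be the space of vectors killed by all products of $k$ elements of $\mathfrak a$. The natural map $V_{k+1}\to\operatorname{Hom}(\mathfrak a,V_k)$ has kernel $V^{\mathfrak a}$. So each $V_k$ is finite dimensional. These spaces are $\mathfrak t$-stable and exhaust $V$, so $\mathfrak t$ acts locally finitely.

Choose a projection $\pi:V\to V^{\mathfrak a}$ which preserves weights. For every $v\neq0$ there is a word $w$ in the basis of $\mathfrak a$ with $0\ne wv\in V^{\mathfrak a}$. Thus the map $v\mapsto(\pi(wv))_w$ is injective. Since $\nu$ is adapted, there are only finitely many words of each $\nu$-weight, and these weights are nonnegative. It follows that the $\nu$-eigenspaces of $V$ are finite dimensional, and that the eigenvalues lie in finitely many sets $c-\mathbb Z_{\ge0}$.

The space $Y/Y\mathfrak a$ is dual to $V^{\mathfrak a}$. By descending induction on the eigenvalue we obtain
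$$Y=Y_0\langle\mathfrak a\rangle\tag{4.1}$$
for some finite sum of weight spaces $Y_0$.

**Step 2: finite length.** The center preserves $Y_0$. By (4.1), an ideal of finite codimension in $Z(\mathfrak g)$ kills $Y$, and hence kills $V$. So the simple subquotients of $V$ have only finitely many central characters.

The algebra $Z(\mathfrak g^\nu)$ contains $\nu$ and is finite over $Z(\mathfrak g)$. By Theorem 2, the top $\nu$-eigenvalues of the simple subquotients therefore lie in a finite set $\Xi$. Every nonzero subquotient of $V$ has a simple subquotient, so it has an eigenvalue in $\Xi$. The length of $V$ is thus at most the sum of the dimensions of its eigenspaces with eigenvalue in $\Xi$. Hence $V\in\mathcal O_\nu$.

**Step 3: the variety.** Filter $Y$ by the subspaces $Y_0K_dW$. Give the part of $\operatorname{gr}_kY$ with $\theta$-eigenvalue $c$ the degree $k+\operatorname{Re}c$. A function of $s$-degree $d$ raises this degree by $d$.

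Let $c_0$ be the largest real part of a $\theta$-eigenvalue on $Y_0$. The Kazhdan degree of a word in the basis of $\mathfrak a$ is at most its $\theta$-weight. So by (4.1), the $\theta$-eigenspace of $Y$ with eigenvalue $c$ is contained in the sum of the spaces $Y_0K_kW$ with $k\le c_0-\operatorname{Re}c$.

All degrees in $\operatorname{gr}Y$ are therefore at most $c_0$. Consequently every coordinate of positive $s$-degree acts nilpotently on $\operatorname{gr}Y$, which means that $X(V)\subset\mathfrak u$.

Finally, the variety of an extension is the union of the varieties of its two terms. So (b) defines a Serre subcategory, and the last assertion follows from Theorem 4. ∎

**Corollary 7.** *Every object of $\mathcal H_\eta$ has finite length, and $\mathcal H_\eta$ is closed under subquotients and extensions. Its simple objects are the pairwise non-isomorphic modules $\mathcal K^{-1}L_\theta(F)$, where $F$ is a finite dimensional simple $U(\mathfrak g^\theta,e)$-module with*
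$$\mathfrak k(L_\theta(F))\supset\mathfrak g^e\cap\mathfrak q.$$
*There are finitely many of them with each central character.*

*Proof.* Combine Theorems 2 and 6. For the last claim, recall that a finite $W$-algebra has finitely many finite dimensional simple modules with a given central character [Lo3]. ∎

Since $\mathfrak k(V)$ is a Lie algebra, it is enough to test condition (c) on Lie generators of $\mathfrak g^e\cap\mathfrak q$. This is how we use it in the next section.

## 5. The simple modules for $\mathfrak{gl}_N$

In this section $\mathfrak g=\mathfrak{gl}(E)$, where $\dim E=N$. We turn Theorem 6 into an explicit classification.

### 5.1. The diagram of $(\mathfrak n,\eta)$

Write $E=\bigoplus_cE_c$, where $s$ acts on $E_c$ by $2c$. Then $\mathfrak n$ consists of the maps which lower $c$, and $eE_c\subset E_{c+1}$. Decompose $E=E^1\oplus\dots\oplus E^m$ into graded Jordan strings for $e$, and choose the triple so that it preserves each string.

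The string $E^i$ has a basis $v_i,ev_i,\dots,e^{p_i-1}v_i$. The degrees of these vectors form an interval $\Delta_i=[l_i,r_i]$ of $p_i$ integers. The *diagram* of $(\mathfrak n,\eta)$ has the rows $\Delta_1,\dots,\Delta_m$. Its column $c$ has $\dim E_c$ boxes.

Write $i\prec j$ if $l_i<l_j$ and $r_i<r_j$. Two rows are incomparable for this partial order exactly when one contains the other. An *ordering* is a total order of the rows which extends $\prec$.

We take $\mathfrak t=\{\nu=\sum_i\nu_i\,\mathrm{id}_{E^i}\}$. Then
$$\mathfrak g^e=\bigoplus_{i,j}\mathfrak g^e_{ij},\qquad\mathfrak g^e_{ij}=\operatorname{Hom}_{\mathbb C[e]}(E^j,E^i).$$
The space $\mathfrak g^e_{ij}$ has weight $\alpha_{ij}:\nu\mapsto\nu_i-\nu_j$. It is a cyclic $\mathbb C[e]$-module of dimension $\min(p_i,p_j)$, so its submodules form a chain.

**Lemma 8.**

(a) *Unless $i\prec j$, we have $\mathfrak g^e_{ij}\subset\mathfrak q$.*

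(b) *Unless $j\prec i$, the space $\mathfrak g^e_{ij}\cap\mathfrak q$ is the submodule of dimension $|\Delta_i\cap\Delta_j|$.*

(c) *If $i,k,j$ are distinct, $l_i\le l_k\le l_j$ and $r_i\le r_k\le r_j$, then*
$$\mathfrak g^e_{ij}\cap\mathfrak q=[\mathfrak g^e_{ik}\cap\mathfrak q,\ \mathfrak g^e_{kj}\cap\mathfrak q].$$

*Proof.* For $d\ge\max(0,p_i-p_j)$, let $\xi_{ij}^d\in\mathfrak g^e_{ij}$ be the map $v_j\mapsto e^dv_i$. It is zero for $d\ge p_i$, and the remaining maps form a basis. A nonzero $\xi^d_{ij}$ lies in $\mathfrak q$ if and only if $d\ge l_j-l_i$.

We have $l_j-l_i>\max(0,p_i-p_j)$ exactly when $i\prec j$. This proves (a), and it proves (b) for nested rows. If $i\prec j$, there are $\max(0,r_i-l_j+1)=|\Delta_i\cap\Delta_j|$ values of $d$ with $l_j-l_i\le d<p_i$. This completes (b).

Under the assumptions of (c), the three intersections with $\mathfrak q$ are spanned by the maps with exponents at least $l_j-l_i$, $l_k-l_i$ and $l_j-l_k$, respectively. The claim follows from $[\xi^a_{ik},\xi^b_{kj}]=\xi_{ij}^{a+b}$. ∎

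### 5.2. Highest weights and fillings

For a total order $\sigma$ of the rows, choose $\nu_\sigma\in\mathfrak t$ with integer coordinates which strictly decrease along $\sigma$. If $\sigma$ is an ordering, then $\nu_\sigma$ is adapted, by Lemma 8(a).

The centralizer of $\nu_\sigma$ is $\prod_i\mathfrak{gl}(E^i)$, and $e$ is principal in it. By Theorem 2 and [K],
$$C_{\nu_\sigma}\cong\bigotimes_iZ(\mathfrak{gl}(E^i))=\mathbb C[z_1,\dots,z_N]^{S_{p_1}\times\dots\times S_{p_m}},$$
where the $z_a$ are the $\rho$-shifted Harish-Chandra coordinates. A character of this algebra is a *filling* $A=(A_1,\dots,A_m)$, in which $A_i$ is a multiset of $p_i$ complex numbers.

We denote the corresponding simple module in $\mathcal O_{\nu_\sigma}$ by $L_\sigma(A)$. Its top eigenspace is a line. Its central character is given by the multiset of all entries of $A$.

Suppose that $j$ directly follows $i$ in $\sigma$. Let $\nu^{ij}\in\mathfrak t$ have integer coordinates which decrease strictly along $\sigma$, except that its $i$-th and $j$-th coordinates are equal. Then $C_{\nu^{ij}}$ is the tensor product of the $W$-algebra of $\mathfrak{gl}(E^i\oplus E^j)$ and the centers $Z(\mathfrak{gl}(E^k))$ for $k\ne i,j$.

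The next lemma checks that the labels do not depend on conventions; compare [BG1, §3].

**Lemma 9.** *The above description of $C_{\nu_\sigma}$ is uniquely determined by properties* (a) *and* (b) *of Theorem 2. The top $\nu^{ij}$-eigenspace of $L_\sigma(A)$ is the tensor product of the two-row module $L_{(i,j)}(A_i,A_j)$ and the characters $A_k$ for $k\neq i,j$.*

*Proof.* Two such isomorphisms differ by an automorphism which fixes the symmetric polynomials and shifts each row sum $y_i$ of the variables by a constant. By Galois theory, this automorphism is induced by a permutation $w\in S_N$. The function $wy_i-y_i$ is both linear and constant, so it is zero. Thus $w$ preserves each row, and the automorphism is the identity.

The top $\nu^{ij}$-eigenspace is a simple $C_{\nu^{ij}}$-module containing the top line of $L_\sigma(A)$. By the PBW basis, forming the subquotient for $\nu_\sigma$ inside $C_{\nu^{ij}}$ gives $C_{\nu_\sigma}$. Applying Theorem 2 twice gives an isomorphism with properties (a) and (b). By uniqueness, it assigns the same filling to the top line. ∎

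For complex numbers $a,b$, write $a>b$ if $a-b\in\mathbb Z_{>0}$. Given multisets $B$ and $C$, repeatedly choose unmatched entries $b\in B$ and $c\in C$ such that $b>c$ and $b-c$ is as small as possible, and match them. This is the usual bracket rule. The multisets of matched entries do not depend on the choices. The number $\mu(B,C)$ of pairs obtained is the largest possible number of disjoint pairs with $b>c$.

Suppose that $j$ directly follows $i$ in $\sigma$, and that $\mu(A_i,A_j)=\min(p_i,p_j)$. The *swap* of $(\sigma,A)$ at $i,j$ is the pair $(\sigma',A')$ defined as follows. The order $\sigma'$ is obtained by interchanging $i$ and $j$, and
$$\begin{aligned}A'_j&=(\text{matched entries of }A_i)\sqcup(\text{unmatched entries of }A_j),\\A'_i&=(\text{matched entries of }A_j)\sqcup(\text{unmatched entries of }A_i).\end{aligned}$$
The other rows are unchanged.

We need the following known results for two rows.

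**Theorem 10** ([BK, §7.1], [BG2, §4]). *Let $m=2$ and $V=L_{(1,2)}(A)$, and let $\lambda$ be the top weight of $V$.*

(a) *The series $\sum_{d\ge0}\dim V_{\lambda-d\alpha_{12}}\,q^d$ is a rational function whose pole at $q=1$ has order $\min(p_1,p_2)-\mu(A_1,A_2)$.*

(b) *If $\mu(A_1,A_2)=\min(p_1,p_2)$, then $V$ is finite dimensional and $V\cong L_{(2,1)}(A')$, where $A'$ is given by the swap.*

For $p_1\le p_2$, part (a) is read off from the tensor product theorem in [BK, §7.1]. That theorem expresses $V$ as a tensor product of $p_2-p_1$ one-dimensional modules and $p_1$ simple $\mathfrak{gl}_2$-modules. The factors attached to matched pairs are finite dimensional, and the other $\mathfrak{gl}_2$-factors are Verma modules.

For $p_1>p_2$, apply a negative transpose automorphism which fixes the triple and acts by $-1$ on $\mathfrak t$. By Lemma 9, it carries $L_{(1,2)}(A_1,A_2)$ to the module for the opposite order with rows $-A_2,-A_1$. Since $\mu(-A_2,-A_1)=\mu(A_1,A_2)$, this reduces (a) to the previous case. The isomorphism in (b) is the row swapping theorem of [BG2].

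### 5.3. The Lie algebra of a highest weight module

**Proposition 11.** *Let $V=L_\sigma(A)$ and $\mathfrak k=\mathfrak k(V)$.*

(a) *We have $\mathfrak g^e_{kl}\subset\mathfrak k$ if $k=l$ or if $k$ comes after $l$ in $\sigma$. For all $k,l$, the space $\mathfrak k\cap\mathfrak g^e_{kl}$ is a $\mathbb C[e]$-submodule.*

(b) *If $j$ directly follows $i$ in $\sigma$, then $\dim(\mathfrak k\cap\mathfrak g^e_{ij})=\mu(A_i,A_j)$.*

(c) *If moreover $\mu(A_i,A_j)=\min(p_i,p_j)$, then $V\cong L_{\sigma'}(A')$, where $(\sigma',A')$ is the swap at $i,j$.*

*Proof.* (a) Call a generator of $W$ *raising* if it comes from $\mathfrak g^e_{kl}$ with $k$ before $l$. Let $\varphi$ span the top line of the simple module $V^\vee$, and filter $V^\vee$ by the subspaces $\varphi K_dW$. Then $\operatorname{gr}V^\vee=\mathbb C[\mathcal S]/J$ for an ideal $J$, and $I:=I(V)=\sqrt J$.

A generator which is not raising sends $\varphi$ to a multiple of $\varphi$. It has positive Kazhdan degree, so its symbol lies in $J$. This proves the first claim. In particular $\mathfrak k$ contains $e|_{E^k}$, and the second claim follows from Lemma 5.

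(b) Let $J_0\subset J$ be the ideal generated by the symbols of the generators which are not raising. Then $\mathbb C[\mathcal S]/J_0$ is the polynomial algebra in the raising coordinates. The root $\alpha=\alpha_{ij}$ is simple for $\sigma$. Hence the part of this algebra with weights in $\mathbb Z\alpha$ is
$$P=S(\mathfrak g^e_{ij}).$$
Let $X_0\subset(\mathfrak g^e_{ij})^*$ be the zero set of the radical ideal $I_0=(I/J_0)\cap P$.

The quotient $P/((J/J_0)\cap P)$ is the associated graded of the top $\nu^{ij}$-eigenspace of $V^\vee$. Its Hilbert series is given by Lemma 9 and Theorem 10(a). Therefore
$$\dim X_0=\min(p_i,p_j)-\mu(A_i,A_j).\tag{5.1}$$

A function of weight $\alpha$ is congruent to its linear part modulo $J_0$. Consequently
$$\mathfrak k\cap\mathfrak g^e_{ij}=I_0\cap\mathfrak g^e_{ij}.\tag{5.2}$$

It remains to show that $X_0$ is a linear subspace. Let $x\in\mathfrak g^e_{ii}$. Since $\bar x\in I$, the derivation $\{\bar x,\cdot\}$ preserves $I$. It also preserves $\mathfrak m$ and all weights. The ideal $J_0$ contains every weight vector in $\mathfrak m$ whose weight is not a nonempty sum of raising weights, so the derivation preserves $J_0$ as well. It therefore induces a derivation of $P$ which preserves $I_0$. By (2.1), this derivation sends $y\in\mathfrak g^e_{ij}$ to $[x,y]=xy$.

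It follows that $X_0$ is stable under the connected group of units of $\mathfrak g^e_{ii}=\mathbb C[e]/(e^{p_i})$. The module $(\mathfrak g^e_{ij})^*$ is cyclic. The closures of the orbits of the unit group on it are its submodules, and these form a chain. Hence $X_0$ is a submodule. By (5.2), $\mathfrak k\cap\mathfrak g^e_{ij}$ is its annihilator, and (5.1) gives (b).

(c) By Lemma 9 and Theorem 10(b), the top $\nu^{ij}$-eigenspace $V_0$ is finite dimensional. It contains a line which is highest for the order $(j,i)$ and has the filling $A'$. The generators which are raising for $\sigma'$, other than those from $\mathfrak g^e_{ji}$, have positive $\nu^{ij}$-weight and so kill $V_0$. Thus this line is a highest weight line of $V$ for $\sigma'$. Since $V$ is simple, Lemma 9 applied to $\sigma'$ gives $V\cong L_{\sigma'}(A')$. ∎

### 5.4. The classification

Let $\sigma$ be an ordering. We say that $(\sigma,A)$ is *matched* if
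$$\mu(A_i,A_j)\ge|\Delta_i\cap\Delta_j|\qquad\text{whenever $j$ directly follows $i$ in $\sigma$.}\tag{5.3}$$
In a matched pair, any two adjacent nested rows can be swapped, and the new order is again an ordering.

We call $(\sigma,A)$ *admissible* if it is matched, and so is every pair obtained from it by successive swaps of adjacent nested rows. This is a finite check, because swaps only redistribute the entries.

**Theorem 12.** *Let $\mathfrak n$ be the nilradical of any parabolic subalgebra of $\mathfrak{gl}_N$, and let $\eta$ be any character of $\mathfrak n$. Fix an ordering $\sigma$ of the diagram. Then*
$$A\longmapsto\mathcal K^{-1}L_\sigma(A)$$
*is a bijection from the fillings $A$ with $(\sigma,A)$ admissible onto the isomorphism classes of simple objects of $\mathcal H_\eta$. The central character of this module is given by the multiset of entries of $A$.*

*Proof.* By Theorem 6, the simple objects correspond to the modules $V=L_\sigma(A)$ for which $\mathfrak k=\mathfrak k(V)$ contains $\mathfrak g^e\cap\mathfrak q$. Suppose that $j$ directly follows $i$ in $\sigma$. By Lemma 8(b) and Proposition 11(a),(b),
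$$\mathfrak k\supset\mathfrak g^e_{ij}\cap\mathfrak q\iff\mu(A_i,A_j)\ge|\Delta_i\cap\Delta_j|.\tag{5.4}$$

Assume that $\mathfrak k\supset\mathfrak g^e\cap\mathfrak q$. Then $(\sigma,A)$ is matched, by (5.4). By Proposition 11(c), a swap gives another label $(\sigma',A')$ of the same module $V$, so this pair is also matched. By induction, $(\sigma,A)$ is admissible.

Conversely, assume that $(\sigma,A)$ is admissible. Any two linear extensions of a finite partial order are connected by interchanges of adjacent incomparable elements. By Proposition 11(c), it follows that for every ordering $\tau$ there is a matched pair $(\tau,B)$ with $V\cong L_\tau(B)$. We show that $\mathfrak k\supset\mathfrak g^e_{ij}\cap\mathfrak q$ for all $i,j$.

If $i=j$ or $j\prec i$, this holds by Proposition 11(a).

Suppose that $i$ and $j$ are incomparable, or that $j$ covers $i$. Then there is an ordering in which $j$ directly follows $i$. To construct it, list first the other rows which lie below $i$ or $j$, then $i$ and $j$, and then the remaining rows. The claim follows from (5.4), applied to this ordering.

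In the remaining case there is a $k$ with $i\prec k\prec j$. We use induction on $l_j-l_i$. The algebra $\mathfrak k$ contains $\mathfrak g^e_{ik}\cap\mathfrak q$ and $\mathfrak g^e_{kj}\cap\mathfrak q$. By Lemmas 5 and 8(c), it contains $\mathfrak g^e_{ij}\cap\mathfrak q$.

Thus $\mathfrak k\supset\mathfrak g^e\cap\mathfrak q$. The statement on central characters follows from Theorem 4. ∎

By [Lo2], the category $\mathcal O_{\nu_\sigma}$ is equivalent to McDowell's Whittaker category for a Borel subalgebra. So Theorems 6 and 12 realize $\mathcal H_\eta$ as an explicit Serre subcategory of that category. In particular, the characters of the modules $L_\sigma(A)$ which occur are given by the Kazhdan–Lusztig formulas of [MS, Ba].

We call the diagram a *skew shape* if its rows can be numbered so that $l_1\le\dots\le l_m$ and $r_1\le\dots\le r_m$. In this case no swaps are needed.

**Corollary 13.** *Suppose that the diagram is a skew shape, numbered as above. Then the simple objects of $\mathcal H_\eta$ correspond to the fillings with*
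$$\mu(A_i,A_{i+1})\ge|\Delta_i\cap\Delta_{i+1}|\qquad(1\le i<m).$$
*Those with integer entries correspond to the semistandard tableaux of this skew shape. In particular, the number of simple objects with a given regular integral central character is the number of standard tableaux of this shape.*

*Proof.* The numbering is an ordering, and the inequalities are necessary by Theorem 12. If they hold, then (5.4) and Lemma 8(c) give $\mathfrak k\supset\mathfrak g^e_{ij}\cap\mathfrak q$ for all $i<j$, by induction on $j-i$. The pairs with $i\ge j$ are covered by Proposition 11(a). So the inequalities are sufficient, by Theorem 6.

Now let the entries be integers. Draw row $1$ at the top, and arrange each row in weakly increasing order. Put $k=|\Delta_i\cap\Delta_{i+1}|$. The $k$ largest entries of $A_i$ then stand directly above the $k$ smallest entries of $A_{i+1}$. A matching of size $k$ exists if and only if each of these $k$ columns strictly decreases downwards. This is the semistandard condition in French notation. A regular integral central character is given, up to a common shift, by $N$ distinct integers, and the last claim follows. ∎

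We close with two examples.

**Example 14.** Consider a maximal parabolic subalgebra with blocks of sizes $a$ and $b$, and a character of rank $r$. The diagram has $a-r$ rows $[1,1]$, $r$ rows $[1,2]$ and $b-r$ rows $[2,2]$, so it is a skew shape. By Corollary 13 and the Jacobi–Trudi formula, each regular integral central character has
$$\binom Na-\binom N{r-1}$$
simple objects. For $N=n+1$ and $a=r=1$, this is the number $n$ found in [LL].

**Example 15.** For $\mathfrak{gl}_5$, take $\Delta_1=[1,3]$, $\Delta_2=[2,2]$ and $\Delta_3=[3,3]$. This is not a skew shape. Use the ordering $(1,2,3)$, and let $A=(A_1,\{u\},\{v\})$.

Condition (5.3) requires an entry $y>u$ in $A_1$. Choose it with $y-u$ minimal. After swapping rows $1$ and $2$, the long row becomes $(A_1\setminus\{y\})\sqcup\{u\}$, and it must contain an entry greater than $v$. These two conditions characterize admissibility.

For instance, let $A_1=\{3,x,z\}$ with $x,z\notin\mathbb Z$, and let $u=2$. For $v=5$ the filling is matched but not admissible. For $v=1$ it is admissible, although no arrangement of its entries within the rows has strictly decreasing columns. Thus the swaps cannot be omitted, and the column-strict condition of [BK] does not extend directly to general characters.
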